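\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\scl}{s_{\mathrm{scl}}}
\newcommand{\emb}{s_{\mathrm{embd}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bn}{\mathbf{n}}

\title[Smooth well-posedness implies unconditional uniqueness]{Smooth well-posedness implies unconditional uniqueness for nonlinear Schr\"odinger equations on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Well-posedness theorems for the nonlinear Schr\"odinger equation (NLS) on a compact manifold usually give uniqueness only in an auxiliary space. Removing this restriction has so far been a separate problem, treated mostly on flat tori by normal forms or by the Gross--Pitaevskii hierarchy.

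We show that the restriction can be removed on every closed manifold of dimension at least two and for every odd power. If the solution map is smooth at the origin of $H^{s_0}$, then distributional solutions bounded in $H^s$, $s>s_0$, are unique. The only further condition is $s>1/4$ for the cubic equation on surfaces. No information on the spectrum is used, and $s$ may lie below the exponent at which Sobolev embedding defines the nonlinearity. On spheres and Zoll manifolds this gives unconditional uniqueness throughout the known subcritical range of well-posedness, which is $s>1/4$ for the cubic NLS on $\Sp^2$. A version at critical regularity shows that the defocusing quintic NLS on $\Sp^3$ has exactly one finite-energy weak solution for each datum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth compact Riemannian manifold without boundary, of dimension $d\ge2$. We study
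\begin{equation}\label{NLS}
i\partial_tu+\Delta u=\lambda|u|^{2k}u,\qquad (t,x)\in[0,T]\times M,
\end{equation}
where $k\ge1$ is an integer and $\lambda\in\mathbb{C}\setminus\{0\}$. We write $p:=2k+1$ for the degree of the nonlinearity, and abbreviate $C([0,T];B)$ and $L^q((0,T);B)$ to $C_TB$ and $L^q_TB$.

Throughout, a \emph{solution} is a function $u\in L^p((0,T)\times M)$ which satisfies \eqref{NLS} in the sense of distributions. The integrability only says that the right-hand side is an integrable function. A solution is continuous in time with values in a negative Sobolev space, and this gives a meaning to $u(0)$. Following Kato \cite{K95}, we speak of \emph{unconditional uniqueness} (UU) when $u(0)$ determines the solution in $C_TH^s$, or in $L^\infty_TH^s$, with no auxiliary norm assumed finite.

Two exponents are attached to the problem:
\[ \scl:=\frac d2-\frac1k,\qquad \emb:=\frac d2-\frac dp. \]
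The first comes from scaling. For $s\ge\emb$ we have $H^s\subset L^p$, so the integrability in our definition is automatic. As in \cite{K19}, UU is usually studied for $s\ge\max\{\scl,\emb\}$. On a curved manifold there is a third threshold, which depends on the geometry. For instance, the cubic equation on $\Sp^2$ has $\scl=0$, but it is uniformly well-posed for $s>1/4$ and not for $0\le s<1/4$; see Burq, G\'erard and Tzvetkov \cite{BGT02,BGT05a}.

Most of what is known about UU on compact manifolds concerns flat tori. Guo, Kwon and Oh \cite{GKO13} introduced an infinite normal form reduction on the circle. Kishimoto \cite{K19} turned it into a general scheme and in \cite{K21} applied it to \eqref{NLS} on $\T^d$. His range is almost optimal if $d\ge4$ or $k\ge2$, while for the cubic equation on $\T^2$ it is $s>2/5$. The Gross--Pitaevskii hierarchy was used by Herr and Sohinger \cite{HS19} at subcritical regularity, and by Chen, Holmer, Shen and Zhang \cite{CH19,CH22,CSZ22} at critical regularity $\scl\ge1$. Very recently, Luo and Zheng \cite{LZ26} treated the cubic equation in $H^{1/2}(\T^3)$. Chen, Holmer and Shen \cite{CHS26} proved uniqueness of all finite-energy weak solutions of the defocusing energy-critical equation on $\R^d$ and $\T^d$ for $d=3,4$.

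These works leave open the general question behind the subject: \emph{if a fixed point argument solves \eqref{NLS} in $H^s$, is its solution the only one?} A general answer has to deal with three obstacles.
\begin{enumerate}
\item[(a)] On an arbitrary manifold there is no convolution structure and no resonance function to compute with.
\item[(b)] The estimates behind well-posedness concern free solutions on a time interval of fixed length. A distributional solution is not known to stay near any free solution for that long.
\item[(c)] At low regularity, interactions of very high frequencies feed the low ones, and Sobolev embedding does not control them.
\end{enumerate}

\medskip
Our main theorem answers the question. We say that \eqref{NLS} has a \emph{smooth flow at the origin of $H^{s_0}$} if there are $T_0>0$ and a map $\Phi$ of class $C^p$ (over $\R$), from a neighbourhood of $0$ in $H^{s_0}$ to $H^{s_0}$, with the following property. For every $f\in C^\infty(M)$ and all sufficiently small real $\e$, $\Phi(\e f)$ is the value at time $T_0$ of the smooth solution with datum $\e f$. A contraction argument based on multilinear estimates produces such a map, whatever function space it uses.

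\begin{thm}\label{thm:main}
Assume that \eqref{NLS} has a smooth flow at the origin of $H^{s_0}(M)$ for some $s_0\ge0$, and let
\[ s>\max\{s_0,\ \scl,\ \tfrac14\}. \]
Then for every $T>0$ and every datum there is at most one solution in $L^\infty_TH^s$.
\end{thm}

The theorem is the combination of two independent results. To state the first, let $\Hc_N$, for dyadic $N\ge1$, be the span of the eigenfunctions of $\sqrt{-\Delta}$ with eigenvalue in $[N/2,2N]$, or in $[0,2]$ if $N=1$. Consider the following condition.

\smallskip
\noindent $(S_s)$ \ There are $C,\delta>0$ such that, for all $N_0\ge N_1\ge\dots\ge N_k$ and $f_j\in\Hc_{N_j}$,
\begin{gather*}
\Big\|\prod_{j=0}^ke^{it\Delta}f_j\Big\|_{L^2((0,1)\times M)}\le CR^{-\delta}(N_1\cdots N_k)^s\prod_{j=0}^k\|f_j\|_{L^2},\\
\text{where}\quad R:=\min\{N_0/N_k,\ N_1\}.
\end{gather*}

\noindent This is the usual form of a scale-invariant multilinear Strichartz estimate; see \cite{HTT11,H13}. We shall see that a smooth flow at the origin of $H^{s_0}$ forces $(S_s)$ for all $s>s_0$.

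\begin{thm}\label{thm:abstract}
Let $s>0$ and assume $(S_s)$. Then for every $T>0$ and every datum there is at most one solution in $C_TH^s\cap L^{p+1}((0,T)\times M)$. In particular, if $(S_s)$ holds at $s=\scl\ge1$, then UU holds in $C_TH^{\scl}$.
\end{thm}

The second result assumes nothing about $M$ or about well-posedness.

\begin{thm}\label{thm:int}
Let $s>\max\{\scl,\frac14\}$. Every solution in $L^\infty_TH^s$ belongs to $L^{p+1}((0,T)\times M)$.
\end{thm}

\begin{rem}
We comment on the range of Theorem~\ref{thm:main}.

(i) Since $\scl\ge1/2$ unless $(d,k)=(2,1)$, the bound $s>1/4$ only concerns the cubic equation on surfaces. The bound $s>\scl$ costs nothing, because data concentrated at a point show that $(S_s)$ fails for $s<\scl$.

(ii) The exponent $\emb$ plays no role. In dimension two we have $\max\{\scl,\frac14\}<\emb$ for every $k$, so the theorem reaches below the range in which UU is usually posed.

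(iii) On Zoll manifolds, and in particular on spheres, we obtain UU for all $s>\max\{\scl,\frac14\}$; see Theorem~\ref{thm:zoll}. As far as we know, UU down to the threshold of well-posedness was not known on these manifolds. Flat tori are covered as well, through the well-posedness theory of \cite{B93,BD15}.
\end{rem}

\begin{rem}
Some cases remain outside our results. We do not remove the assumption $u\in L^{p+1}$ at critical regularity when $\scl<1$, nor for the cubic equation on surfaces when $s\le1/4$. We also say nothing about uniqueness at regularities where the flow fails to be smooth.
\end{rem}

Here is the idea of the proof. We measure how far a dyadic piece $u_N$ of a solution is from a free solution by the quadratic variation of $e^{-it\Delta}u_N$, that is, by the $V^2$ norm of Koch and Tataru \cite{KT05,HHK09}. This norm is finite for every solution, but it may grow like a large power of $N$, so the standard multilinear estimates cannot be summed.

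Two observations repair this. First, $(S_s)$ extends to $V^2$ in a \emph{tame} form, in which only one factor pays the $V^2$ norm and the others are measured in $L^\infty_TL^2$. Second, the function which tests the variation of $u_N$ is made of the increments of $u_N$, so it obeys the same $L^\infty_TL^2$ bound as $u_N$. Together these give a \emph{linear} inequality for the squared variations, with small coefficients. It closes as soon as the variations are bounded in $N$, and this is what $u\in L^{p+1}$ provides. Theorem~\ref{thm:int} follows from the same test functions and the short-time Strichartz estimates of \cite{BGT04}.

Several ingredients are borrowed. The passage from free solutions to $V^2$ refines the interpolation argument of \cite{HHK09,HTT11,H13}, and the linear inequality resembles the long-time Strichartz estimates of Dodson \cite{D12}. That a smooth cubic flow requires a bilinear estimate was observed in \cite{BGT05a}. Short-time Strichartz estimates were used for UU on $\T^3$ in \cite{LZ26}. For the quintic equation on the circle, the preprint \cite{Q26} also passes from space-time integrability to a variation bound. Uniqueness under a single smallness threshold for the high frequencies, as in Proposition~\ref{prop:unique} below, goes back to \cite{CH19,CH22}.

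\medskip
The article is organized as follows. Section~\ref{sec:abstract} contains the proof of Theorem~\ref{thm:abstract}, and Section~\ref{sec:int} that of Theorem~\ref{thm:int}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Sections~\ref{sec:zoll} and~\ref{sec:crit} give the applications to Zoll manifolds and to the energy-critical equation. A standard lemma on products of eigenfunctions is proved in Appendix~\ref{app}.

\section{Abstract theory}\label{sec:abstract}

\subsection{Notation}

Fix an even function $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Put $P_{\le N}:=\chi(\sqrt{-\Delta}/N)$, $P_1:=P_{\le1}$, and $P_N:=P_{\le N}-P_{\le N/2}$ for dyadic $N\ge2$. Then $P_N$ maps into $\Hc_N$, and we write $u_N:=P_Nu$. We use two facts from \cite[Section~2]{BGT04}. The operators $P_{\le N}$ are uniformly bounded on each $L^r(M)$, and Bernstein's inequality holds:
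\[ \|f\|_{L^r}\lesssim N^{d/2-d/r}\|f\|_{L^2}\qquad(f\in\Hc_N,\ 2\le r\le\infty). \]

Let $T\le1$. A \emph{path of frequency $N$} is a right-continuous map $w:[0,T]\to\Hc_N$. With $\tilde w(t):=e^{-it\Delta}w(t)$, set
\begin{gather*}
\|w\|_\infty:=\sup_t\|w(t)\|_{L^2},\qquad \|w\|_V:=\|w\|_\infty+[w],\\
[w]^2:=\sup_{0=t_0<\dots<t_J=T}\ \sum_{i=1}^J\|\tilde w(t_i)-\tilde w(t_{i-1})\|_{L^2}^2 .
\end{gather*}
A path is \emph{piecewise free} if $\tilde w$ is a step function with finitely many steps. In this section $s>0$ is fixed, and for a path of frequency $N$ we put
\[ a(w):=N^s\|w\|_\infty,\qquad b(w):=N^s\|w\|_V . \]
Unless indicated otherwise, $\iint$ and the norms $L^q_{t,x}$ are taken over $(0,T)\times M$.

\subsection{The variation of a solution}

The first lemma is the usual duality argument. Its point is the bound on $\|\phi\|_\infty$.

\begin{lem}\label{lem:dual}
Let $w\in L^\infty_TL^2$ satisfy $i\partial_tw+\Delta w=G$ with $G\in L^1_{t,x}$. Then $w_N$ is continuous, $\|w_N\|_V<\infty$, and
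\[ [w_N]^2\le\sup_\phi\Big|\iint G\bar\phi\,\Big| , \]
where $\phi$ runs over the paths of frequency $N$ with
\begin{equation}\label{test}
\|\phi\|_\infty\le2\|w_N\|_\infty,\qquad \|\phi\|_V\le2\|w_N\|_V .
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_t\tilde w_N=-ie^{-it\Delta}P_NG\in L^1_TL^2$, which gives the first two claims. Given a partition, let $g_i:=\tilde w_N(t_i)-\tilde w_N(t_{i-1})$. Define $\phi(t):=e^{it\Delta}P_Ng_i$ on $[t_{i-1},t_i)$, the last interval being closed. Then
\[ \sum_i\|g_i\|_{L^2}^2=-i\iint G\bar\phi,\qquad \|\phi\|_\infty\le2\|w_N\|_\infty . \]
Along any other partition, each $g_i$ enters at most two non-zero increments of $\tilde\phi$. Hence $[\phi]^2\le4\sum_i\|g_i\|_{L^2}^2\le4[w_N]^2$.
\end{proof}

The next lemma is the greedy decomposition of \cite{KT05,HHK09}.

\begin{lem}\label{lem:greedy}
Let $A\ge1$, and let $w$ be a path with $\|w\|_\infty\le1$ and $[w]^2\le A$. Then $w=\sum_{n\ge0}w^n$ uniformly in $t$, where $w^n$ is a piecewise free path of the same frequency, has at most $C4^nA$ steps, and satisfies $\|w^n\|_\infty\le C2^{-n}$.
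\end{lem}

\begin{proof}
Fix $n$. Put $t_0:=0$ and $t_{i+1}:=\inf\{t>t_i:\|\tilde w(t)-\tilde w(t_i)\|_{L^2}>2^{-n}\}$, as long as this set is not empty. By right-continuity, $t_{i+1}>t_i$ and $\|\tilde w(t_{i+1})-\tilde w(t_i)\|_{L^2}\ge2^{-n}$. So the process stops after at most $4^nA$ steps. Let $z^n$ be the piecewise free path which jumps only at the $t_i$ and agrees with $w$ there. Then $\|w-z^n\|_\infty\le2^{-n}$. Take $w^0:=z^0$ and $w^n:=z^n-z^{n-1}$.
\end{proof}

Let $w_0,\dots,w_k$ be paths of frequencies $N_0\ge\dots\ge N_k$, and let $R$ be as in $(S_s)$. Bernstein's inequality gives
\begin{equation}\label{crude}
\Big\|\prod_{j=0}^kw_j\Big\|_{L^2_{t,x}}\le CT^{1/2}N_1^{kd/2}N_0^{-s}\prod_{j=0}^ka(w_j).
\end{equation}
The main tool is the following tame estimate, proved in Section~\ref{subsec:tame}.

\begin{prop}\label{prop:tame}
Assume $(S_s)$ and put $\kappa:=\delta/2$. Then
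\begin{equation}\label{tame}
\Big\|\prod_{j=0}^kw_j\Big\|_{L^2_{t,x}}\le CR^{-\kappa}N_0^{-s}\sum_{j=0}^kb(w_j)\prod_{l\ne j}a(w_l).
\end{equation}
\end{prop}

We also need the fact that a product cannot have a much higher frequency than its factors. The proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:sep}
There is $C_0=C_0(M,k)\ge2$ such that, if $K_1\ge\dots\ge K_{p+1}$, $K_1>C_0K_2$ and $g_j\in\Hc_{K_j}$, then for every $m>0$
\[ \Big|\int_Mg_1\cdots g_{p+1}\Big|\le C_mK_1^{-m}\prod_j\|g_j\|_{L^2}. \]
\end{lem}

\subsection{Proof of the uniqueness criterion}

We prove a slightly stronger form of Theorem~\ref{thm:abstract}.

\begin{prop}\label{prop:unique}
Let $s>0$ and assume $(S_s)$. For every $E\ge1$ there is $\e=\e(E)\in(0,1)$ with the following property. Let $u,u'$ be solutions on a compact time interval which belong to $L^{p+1}_{t,x}$. Suppose that, for some $N_*\ge1$, both satisfy
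\begin{equation}\label{hyp}
a(u_N)\le E\quad\text{for all }N,\qquad a(u_N)\le\e\quad\text{for }N>N_*.
\end{equation}
If $u$ and $u'$ agree at one time, then they agree on the whole interval.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:abstract} assuming Proposition~\ref{prop:unique}]
If $u\in C_TH^s$, its trajectory is compact in $H^s$. Hence $a(u_N)$ is bounded and tends to $0$, which gives \eqref{hyp}. If $s=\scl\ge1$, then $1/k\le d/(p+1)$, so $H^s\subset L^{p+1}$ and the integrability assumption is automatic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
We may assume that the interval has length at most $1$. Constants $C_E$ may depend on $E$, on $s$ and on the equation, but not on $\e$, $N_*$, $T$ or the solutions.

\medskip\noindent\textbf{Step 1: the variations are bounded.}
Let $\phi$ satisfy \eqref{test} with $w=u$. By \eqref{tame} with all factors equal to $\phi$,
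\[ \|\phi\|_{L^{p+1}_{t,x}}^{k+1}\le CN^{-s}b(\phi)a(\phi)^k\le C_E\|u_N\|_V . \]
Lemma~\ref{lem:dual} and H\"older's inequality therefore give
\[ \|u_N\|_V^2\le C_E+C_E\|u\|_{L^{p+1}_{t,x}}^p\|u_N\|_V^{1/(k+1)} . \]
The left side is finite, and the same argument applies to $u'$. Thus
\begin{equation}\label{D}
D:=\sup_N\big(\|u_N\|_V+\|u_N'\|_V\big)<\infty .
\end{equation}
The bounds \eqref{hyp} and \eqref{D} persist on subintervals. By translation, time reversal and iteration, it is enough to prove that $u(0)=u'(0)$ implies $u=u'$ on $[0,T]$ when
\begin{equation}\label{T}
T^{1/2}N_*^{kd/2+\kappa}\le\e,\qquad (1+D)T^{1/2}\le\e^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: sorting the frequencies.}
Let $\phi$ be a bounded path of frequency $N$. Since $P_{\le L}u\to u$ in $L^p_{t,x}$,
\begin{equation}\label{expand}
\Big|\iint|u|^{2k}u\,\bar\phi\,\Big|\le\sum_{\bL=(L_1,\dots,L_p)}\Big|\iint u_{L_1}\overline{u_{L_2}}\cdots u_{L_p}\,\bar\phi\,\Big| .
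\end{equation}
Order the $2k+2$ factors by frequency, $K_1\ge\dots\ge K_{2k+2}$, with a fixed rule for ties. The factors in odd positions form one \emph{group} and those in even positions form the other. Each group has $k+1$ members. We denote the frequencies of the group under discussion by $N_0\ge\dots\ge N_k$. Let $R,R'$ be the numbers attached to the two groups in $(S_s)$, and put $\rho(\bL):=(RR')^{-\kappa}$.

Let $\Lambda:=4+kd/s$. We call $\bL$
\begin{itemize}
\item \emph{separated} if $K_1>C_0K_2$;
\item \emph{remote} if it is not separated, $\phi$ is not the first member of its group, and $N_0>N_1^\Lambda$ in that group;
\item \emph{regular} otherwise.
\end{itemize}
We claim that, uniformly in $N$,
\begin{equation}\label{sums}
\sum_{\bL\text{ not separated}}\rho(\bL)\Big(\frac N{K_1}\Big)^{2s}\le C,\qquad \sum_{\bL\text{ regular}}\rho(\bL)\le C .
\end{equation}
For fixed $N_0$ and $c>0$, the sum of $R^{-c}\le(N_k/N_0)^c+N_1^{-c}$ over $N_0\ge N_1\ge\dots\ge N_k$ is bounded independently of $N_0$. Hence the sum of $\rho^{1/2}$ over the non-separated $\bL$ with a given $K_1$ is bounded. Summing over $K_1\ge N$ gives the first claim.

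Now let $\bL$ be regular. If $\phi$ is the first member of its group, then $K_1\le C_0N$. Otherwise $N_k\le N$ and $N_0\le N_1^\Lambda$ in the group of $\phi$, so for that group
\[ R\ge\min\{N_0/N,\ N_0^{1/\Lambda}\}\ge\big(K_1/(C_0N)\big)^{1/\Lambda}. \]
In both cases $\rho^{1/2}\le C(N/K_1)^{\kappa/(2\Lambda)}$, and the second claim follows.

\medskip\noindent\textbf{Step 3: the variations decay like $N^{-s}$.}
Write $b_N:=b(u_N)$. For $\nu>0$ put
\[ X_\nu:=\sup_N\frac{b_N^2}{1+\nu N^{2s}}, \]
which is finite by \eqref{D}. Let $\phi$ satisfy \eqref{test} with $w=u$, so that $a(\phi)\le2a(u_N)$ and $b(\phi)\le2b_N$. We estimate $N^{2s}$ times the right side of \eqref{expand}. Note that at most $C(1+\log K_1)^p$ tuples $\bL$ have a given $K_1$.

\emph{Separated terms.} By Lemma~\ref{lem:sep} with $m=2s+1$, they contribute at most $C_ET$.

\emph{Remote terms.} Apply the Cauchy--Schwarz inequality to the two groups. By \eqref{tame} and \eqref{D}, the group without $\phi$ has norm at most $C_ED$. For the group of $\phi$ we use \eqref{crude} and $N\le N_1<N_0^{1/\Lambda}$. The contribution of $\bL$ is at most
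\[ C_EDT^{1/2}N_1^{2s+kd/2}N_0^{-s}\le C_EDT^{1/2}K_1^{-s/2}. \]
These terms sum to at most $C_EDT^{1/2}$.

\emph{Regular terms.} Each group satisfies
\begin{equation}\label{small}
\Big\|\prod_jw_j\Big\|_{L^2_{t,x}}\le C_E\,\e\,R^{-\kappa}N_0^{-s}\max_jb(w_j).
\end{equation}
Indeed, if $N_1>N_*$, every product $\prod_{l\ne j}a(w_l)$ in \eqref{tame} contains $a(w_0)$ or $a(w_1)$, and both are at most $2\e$. If $N_1\le N_*$, then $R\le N_*$, and \eqref{small} follows from \eqref{crude} and \eqref{T}. Since $K_2\ge K_1/C_0$, the contribution of $\bL$ is at most
\[ C_E\,\e^2\rho(\bL)\Big(\frac N{K_1}\Big)^{2s}X_\nu\,(1+\nu K_1^{2s})
=C_E\,\e^2X_\nu\,\rho(\bL)\Big[\Big(\frac N{K_1}\Big)^{2s}+\nu N^{2s}\Big]. \]
This is summed by \eqref{sums}.

By Lemma~\ref{lem:dual} and \eqref{T}, we arrive at
\begin{equation}\label{linear}
b_N^2\le2a(u_N)^2+C_E\,\e^2+C_E\,\e^2X_\nu\,(1+\nu N^{2s}).
\end{equation}
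If $C_E\e^2\le1/2$, this gives $X_\nu\le4E^2+1$ for all $\nu>0$. We insert this bound in \eqref{linear} and let $\nu\to0$. The result is
\begin{equation}\label{bN}
b(u_N)\le C_E\quad\text{for all }N,\qquad b(u_N)\le C_E\,\e\quad\text{for }N>N_*,
\end{equation}
and the same holds for $u'$.

\medskip\noindent\textbf{Step 4: the difference.}
Let $w:=u-u'$ and $Y:=\sup_Nb(w_N)$, which is finite by \eqref{bN}. As $w(0)=0$, we have $\|w_N\|_V\le2[w_N]$. The difference of the nonlinearities is a sum of $p$ products. Each has one factor $w$ or $\bar w$, and its other factors are $u$, $u'$ or their conjugates. We apply Lemma~\ref{lem:dual}, in which now $b(\phi)\le2Y$, and we expand each product as in Step~2.

After multiplication by $N^{2s}$, the separated terms contribute at most $C_ETY^2$. In any other term, \eqref{tame} and $a\le b$ bound each group by
\[ CR^{-\kappa}N_0^{-s}\prod_jb(w_j). \]
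Call $\phi$ and the piece of $w$ the two \emph{special} factors. One of the groups contains at most one special factor, and that group gains a factor $\e$. Indeed, if $N_1>N_*$, one of its first two members is a piece of $u$ or $u'$ to which the second bound in \eqref{bN} applies. If $N_1\le N_*$, we use \eqref{crude} and \eqref{T} instead. So the term contributes at most $C_E\,\e\,\rho(\bL)(N/K_1)^{2s}Y^2$.

By \eqref{sums} we get $Y^2\le C_E\,\e\,Y^2$. Hence $Y=0$ if $\e$ is small in terms of $E$.
\end{proof}

\subsection{Proof of the multilinear estimate}\label{subsec:tame}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
By homogeneity, assume $\|w_j\|_\infty=1$ for all $j$, and put $A:=\max_j\|w_j\|_V^2\ge1$. We may assume $A<\infty$. We must show that
\begin{equation}\label{goal}
\Big\|\prod_jw_j\Big\|_{L^2_{t,x}}\le CR^{-\delta/2}(N_1\cdots N_k)^sA^{1/2}.
\end{equation}
Decompose each $w_j$ by Lemma~\ref{lem:greedy}. For $\bn=(n_0,\dots,n_k)$ write $n_*:=\max_jn_j$, $|\bn|:=\sum_jn_j$, and
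\[ \Pi_\bn:=(N_1\cdots N_k)^{-s}\Big\|\prod_jw_j^{n_j}\Big\|_{L^2_{t,x}} . \]

The common refinement of the $k+1$ partitions has at most $C4^{n_*}A$ intervals. On each of them all factors are free solutions, so $(S_s)$ gives
\begin{equation}\label{pi1}
\Pi_\bn\le CR^{-\delta}(4^{n_*}A)^{1/2}2^{-|\bn|}\le CR^{-\delta}A^{1/2}.
\end{equation}
We need a second bound which decays in $n_*$. Bernstein's inequality gives
\begin{equation}\label{pi2}
\Pi_\bn\le CN_1^{kd/2}2^{-n_*}.
\end{equation}
Next, $(S_s)$ with equal factors shows that $\|e^{it\Delta}f\|_{L^{2k+2}_{t,x}}\le CN^{ks/(k+1)}\|f\|_{L^2}$ for $f\in\Hc_N$. Therefore
\[ \|w_j^n\|_{L^{2k+2}_{t,x}}\le CN_j^{ks/(k+1)}(4^nA)^{1/(2k+2)}2^{-n}, \]
and by H\"older's inequality
\begin{equation}\label{pi3}
\Pi_\bn\le C\prod_{j=1}^k\Big(\frac{N_0}{N_j}\Big)^{\frac s{k+1}}A^{1/2}2^{-\frac k{k+1}|\bn|}\le C\Big(\frac{N_0}{N_k}\Big)^sA^{1/2}2^{-n_*/2}.
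\end{equation}
Use \eqref{pi2} if $R=N_1$, and \eqref{pi3} otherwise. With $B:=\max\{s,kd/2\}$, we obtain $\Pi_\bn\le CR^BA^{1/2}2^{-n_*/2}$ in both cases.

Take the geometric mean of this bound, with weight $\vartheta:=\delta/(2B+2\delta)$, and of \eqref{pi1}, with weight $1-\vartheta$. This gives
\[ \Pi_\bn\le CR^{-\delta/2}A^{1/2}2^{-\vartheta n_*/2}. \]
Summation over $\bn$ proves \eqref{goal}.
\end{proof}

\section{Integrability of distributional solutions}\label{sec:int}

In this section we prove Theorem~\ref{thm:int}; the condition $(S_s)$ is not assumed. Call $(q,r)$ \emph{admissible} if $2<q\le\infty$, $2\le r\le\infty$ and $\frac2q+\frac dr\le\frac d2$. The short-time Strichartz estimate of \cite[Section~2]{BGT04}, combined with Bernstein's inequality, states that for such a pair
\begin{equation}\label{BGT}
\|e^{it\Delta}f\|_{L^q(I;L^r(M))}\le CN^{\frac d2-\frac dr-\frac2q}\|f\|_{L^2}\qquad(f\in\Hc_N,\ |I|\le N^{-1}).
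\end{equation}

\subsection{Reduction to a bound on the variation}

\begin{lem}\label{lem:str}
Let $(q,r)$ be admissible, $T\le1$ and $y\ge N$. If a path $w$ of frequency $N$ satisfies $\|w\|_\infty\le m$ and $[w]^2\le m^2y$, then
\[ \|w\|_{L^q_TL^r}\le Cm\,N^{\frac d2-\frac dr-\frac2q}y^{1/q}. \]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:greedy} to $w/m$ with $A=y$. Subdivide the steps of $w^n$ into intervals of length at most $1/N$. There are still at most $C4^ny$ of them. By \eqref{BGT},
\[ \|w^n\|_{L^q_TL^r}\le CN^{\frac d2-\frac dr-\frac2q}(4^ny)^{1/q}2^{-n}, \]
and this is summable in $n$ because $q>2$.
\end{proof}

Let $u$ and $s$ be as in Theorem~\ref{thm:int}. We may assume $T\le1$ and, after decreasing $s$, that $s<d/2$. From here to the end of the section, constants may depend on $u$. Put
\[ \gamma:=\frac d2-s\in\Big(0,\frac1k\Big),\qquad y_N:=N+N^{2s}\|u_N\|_V^2<\infty . \]
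Let $w$ be $u_N$, or a test function satisfying \eqref{test} for $u_N$. By Lemma~\ref{lem:str},
\begin{equation}\label{lin}
\|w\|_{L^q_TL^r}\lesssim N^{\gamma-\frac dr-\frac2q}y_N^{1/q}\qquad\text{for admissible }(q,r).
\end{equation}

It is enough to prove $y_N\lesssim N$. Indeed, $(p+1,p+1)$ is admissible, so \eqref{lin} then gives
\[ \|u_N\|_{L^{p+1}_{t,x}}\lesssim N^{\gamma-\frac{d+1}{p+1}} . \]
The exponent is negative. If $(d,k)\ne(2,1)$, this is because $\gamma<\frac1k\le\frac{d+1}{2k+2}$. If $(d,k)=(2,1)$, it is exactly the assumption $s>1/4$.

\begin{lem}\label{lem:step}
If $u\in L^q_TL^r$ with $q,r\in[p,p+1]$, then $y_N\lesssim N+N^{\theta}$, where
\[ \theta=\theta(q,r):=2+q\Big(\frac dr-\frac{2+\gamma}p\Big). \]
\end{lem}

\begin{proof}
Define $\tilde q,\tilde r$ by $1/\tilde q=1-p/q$ and $1/\tilde r=1-p/r$. Both lie in $[4,\infty]$, so the pair is admissible. By Lemma~\ref{lem:dual}, H\"older's inequality and \eqref{lin},
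\[ y_N\lesssim N+N^{2s+\gamma-\frac d{\tilde r}-\frac2{\tilde q}}\,y_N^{1/\tilde q}=N+\big(N^{\theta}\big)^{p/q}\,y_N^{1-p/q}. \]
As $y_N$ is finite, the claim follows.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
\textbf{Case 1: $(d,k)\ne(2,1)$.}
Suppose that $u\in L^q_TL^r$ for an admissible pair with $q,r\in[p,p+1]$. If $\theta=\theta(q,r)\le1$, then $y_N\lesssim N$ and we are done. Otherwise $|\theta-2|\le2d$, and for admissible $(q',r')$ we get from \eqref{lin} and Lemma~\ref{lem:step} that
\[ \|u_N\|_{L^{q'}_TL^{r'}}\lesssim N^{e},\qquad e:=\gamma-\frac d{r'}+\frac{\theta-2}{q'} . \]
At $(q',r')=(q,r)$ the exponent equals $-\mu$, where
\[ \mu:=\frac{2+\gamma}p-\gamma=\frac{2(1-k\gamma)}p>0 . \]
Hence $e<0$, and so $u\in L^{q'}_TL^{r'}$, whenever
\[ \Big|\frac1{q'}-\frac1q\Big|+\Big|\frac1{r'}-\frac1r\Big|\le\frac\mu{4d}. \]
This step size does not depend on $(q,r)$. It remains to find a segment of admissible pairs which starts from known integrability and ends at $(p+1,p+1)$.

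If $d\ge3$, then $\gamma<1/k\le d/p$, so $H^s\subset L^p$ and $u\in L^{p+1}_TL^p$. All pairs $(p+1,r)$ with $p\le r\le p+1$ are admissible. If $d=2$ and $k\ge2$, we start from $u\in L^p_{t,x}$. All pairs $(r,r)$ with $p\le r\le p+1$ are admissible, since $p\ge5$. In both situations finitely many steps finish the proof.

\smallskip\noindent\textbf{Case 2: $(d,k)=(2,1)$.}
We may assume $\frac14<s\le\frac3{10}$. Since $u\in L^3_{t,x}$ and $\theta(3,3)=1+s$, we have $y_N\lesssim N^{1+s}$. The pair $(5,\frac{10}3)$ is admissible, and \eqref{lin} gives
\[ \|u_N\|_{L^5_TL^{10/3}}\lesssim N^{(1-4s)/5}. \]
Thus $u\in L^{10/3}_{t,x}$. Finally $\theta(\frac{10}3,\frac{10}3)=\frac23+\frac{10}9s\le1$, so $y_N\lesssim N$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{lem}\label{lem:necessary}
If \eqref{NLS} has a smooth flow at the origin of $H^{s_0}$, then $(S_\sigma)$ holds for every $\sigma>s_0$.
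\end{lem}

\begin{proof}
For $f\in C^\infty(M)$ put
\[ Q(f):=\int_0^{T_0}e^{-it\Delta}\big(|e^{it\Delta}f|^{2k}e^{it\Delta}f\big)\,dt . \]
Picard iteration in $H^m$, with $m>\max\{d/2,s_0\}$, gives
\[ e^{-iT_0\Delta}\Phi(\e f)=\e f-i\lambda\e^pQ(f)+O(\e^{p+1}). \]
The $p$-th derivative of $\Phi$ at $0$ is a bounded multilinear map. Therefore $\|Q(f)\|_{H^{s_0}}\le C\|f\|_{H^{s_0}}^p$.

Let $f_j\in\Hc_{N_j}$ with $\|f_j\|_{H^{s_0}}=1$, and put $v_j:=e^{it\Delta}f_j$. We apply the last bound to
\[ f=\sum_{j=0}^ke^{i\alpha_j}f_j+\sum_{j=1}^ke^{i\beta_j}f_j,\qquad\alpha_j,\beta_j\in\R . \]
Then $Q(f)$ is a trigonometric polynomial in the $\alpha_j$ and $\beta_j$. Its coefficient of $\exp(i\sum\alpha_j-i\sum\beta_j)$ is
\[ (k+1)!\,k!\int_0^{T_0}e^{-it\Delta}\big(v_0|v_1|^2\cdots|v_k|^2\big)\,dt , \]
so this function is bounded in $H^{s_0}$. Pairing it with $f_0$, we find
\[ \int_0^{T_0}\!\!\int_M|v_0\cdots v_k|^2\le C\|f_0\|_{H^{-s_0}}\le C(N_1\cdots N_k)^{2s_0}\prod_{j=0}^k\|f_j\|_{L^2}^2 . \]
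By homogeneity the resulting inequality holds for all $f_j\in\Hc_{N_j}$. By translation in time, $(0,T_0)$ may be replaced with $(0,1)$. Since
\[ (N_1\cdots N_k)^{s_0}\le N_1^{-(\sigma-s_0)}(N_1\cdots N_k)^\sigma, \]
we obtain $(S_\sigma)$ with $\delta=\sigma-s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\sigma\in(s_0,s)$. Then $(S_\sigma)$ holds by Lemma~\ref{lem:necessary}. A solution in $L^\infty_TH^s$ is continuous with values in a negative Sobolev space, so by interpolation it belongs to $C_TH^\sigma$. By Theorem~\ref{thm:int} it also belongs to $L^{p+1}_{t,x}$. Now apply Theorem~\ref{thm:abstract} at regularity $\sigma$.
\end{proof}

\section{Application to spheres and Zoll manifolds}\label{sec:zoll}

A Zoll manifold is one whose geodesics are all simple and closed, with a common minimal period. Round spheres are the basic examples. Well-posedness on these manifolds was proved in \cite{BGT05a,BGT05b} in low dimensions, and by Yang \cite{Y15} for all dimensions and odd powers. It holds for $s>\max\{\scl,\frac14\}$, with uniqueness in a Bourgain space.

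\begin{thm}\label{thm:zoll}
Let $M$ be a Zoll manifold of dimension $d\ge2$, let $k\ge1$, and let $s>\max\{\scl,\frac14\}$. Then \eqref{NLS} has at most one solution in $L^\infty_TH^s$ with a given datum.
\end{thm}

For the cubic equation this means $s>1/4$ on $\Sp^2$, $s>1/2$ on $\Sp^3$, and $s>d/2-1$ on $\Sp^d$ for $d\ge4$.

\begin{proof}
As in the proof of Theorem~\ref{thm:main}, it suffices to check $(S_\sigma)$ for $\sigma>\max\{\scl,\frac14\}$. This estimate underlies the papers just cited. We recall its derivation from the following two published facts.

First, normalize the period to $2\pi$. By \cite{W77,CdV79} there are an integer $\alpha\ge0$ and mutually orthogonal spectral projectors $\Pi_n$, $n\ge0$, with $\sum_n\Pi_n=\mathrm{Id}$, such that $\Delta-\widetilde\Delta$ is bounded on $L^2$. Here
\[ \widetilde\Delta:=-\sum_n\mu_n^2\,\Pi_n,\qquad\mu_0:=0,\qquad\mu_n:=n+\alpha/4\quad(n\ge1). \]
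See also \cite[Section~2]{H13}.

Second, let $h_j$ be $L^2$-normalized functions in the range of $\Pi_{n_j}$, with $1+n_j\sim N_j$ and $N_0\ge N_1\ge N_2$. By \cite{S88} and \cite[Theorem~3]{BGT05b}, for every $\eta>0$,
\begin{gather*}
\|h_j\|_{L^\infty}\lesssim N_j^{(d-1)/2},\qquad \|h_0h_1\|_{L^2}\lesssim N_1^{\max\{\frac14,\frac d2-1\}+\eta},\\
\|h_0h_1h_2\|_{L^2}\lesssim(N_1N_2)^{1/4}\quad\text{if }d=2 .
\end{gather*}

By expanding $e^{it(\Delta-\widetilde\Delta)}$ in a power series, we may replace $\Delta$ with $\widetilde\Delta$ in $(S_\sigma)$. The number of $(n_0,\dots,n_k)$ with $1+n_j\sim N_j$ and with a prescribed value of $\sum_j\mu_{n_j}^2$ is $O(N_1^\eta N_2\cdots N_k)$. To see this, fix $n_2,\dots,n_k$, so that $\tau=\mu_{n_0}^2+\mu_{n_1}^2$ is prescribed. If $\tau\le N_1^6$, use the bound for lattice points on a circle. Otherwise $n_0$ can take only $O(1)$ values.

Now apply Parseval's identity on $[0,32\pi]$, the Cauchy--Schwarz inequality and the bounds above. For $f_j\in\Hc_{N_j}$ normalized in $L^2$, the left side of $(S_\sigma)$ is at most a constant times
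\[ N_1^{2\eta}\times\begin{cases}
N_1^{\max\{1/4,\;d/2-1\}}&(k=1),\\
N_1^{d/2-1}(N_2\cdots N_k)^{d/2}&(k\ge2,\ d\ge3),\\
N_1^{1/4}N_2^{3/4}N_3\cdots N_k&(k\ge2,\ d=2).
\end{cases} \]
For $k\ge2$ we have $(N_1\cdots N_k)^{1/k}\le N_1^{3/4}N_2^{1/4}\le N_1$. So the last two expressions are at most $(N_1\cdots N_k)^{\scl}$. Taking $\eta$ small gives $(S_\sigma)$.
\end{proof}

\section{Application to the energy-critical equation}\label{sec:crit}

Let $d=3$ and $k=2$, so that $\scl=1$. The condition $(S_1)$ was proved by Herr \cite[Corollary~3.7]{H13} on three-dimensional Zoll manifolds, and by Herr and Strunk \cite{HSt15} on $\Sp^1\times\Sp^2$. On $\Sp^3$, with $\lambda=1$, Pausader, Tzvetkov and Wang \cite{PTW14} showed that the local solutions of \cite{H13} are global. Thus there is a flow $(\Phi_t)_{t\in\R}$ of solutions on $H^1(\Sp^3)$, and $(t,f)\mapsto\Phi_tf$ is continuous.

\begin{thm}\label{thm:crit}
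Let $d=3$ and $k=2$.
\begin{enumerate}
\item[(i)] On a Zoll manifold and on $\Sp^1\times\Sp^2$, UU holds in $C_TH^1$.
\item[(ii)] If $M=\Sp^3$ and $\lambda=1$, then every solution $u\in L^\infty_TH^1$ satisfies $u(t)=\Phi_tu(0)$.
\end{enumerate}
\end{thm}

Part (ii) assumes neither strong continuity in time nor an energy inequality. It is the counterpart on the sphere of the theorem of \cite{CHS26}, whose proof selects a time of nearly maximal energy. We use Baire's theorem instead.

\begin{proof}
Part (i) is a case of Theorem~\ref{thm:abstract}.

For (ii), note that $u$ is weakly continuous in $H^1$ and belongs to $L^6_{t,x}$. Let $G\subset(0,T)$ be the open set of times near which $u$ is strongly continuous in $H^1$. By (i), $u$ is an orbit of $\Phi$ on each component of $G$. By weak continuity, the same holds on the closure of that component. It therefore suffices to show that $S:=(0,T)\setminus G$ is empty.

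Suppose that it is not. The map $u|_S:S\to H^1$ is the pointwise limit of the continuous maps $P_{\le N}u|_S$. By Baire's theorem it is continuous at some $t_0\in S$. For $t\in G$, the component of $t$ has an endpoint $c(t)\in S$ lying between $t_0$ and $t$. Hence
\[ u(t)=\Phi_{t-c(t)}u(c(t))\to u(t_0)\qquad(t\to t_0,\ t\in G). \]
So $u$ itself is strongly continuous at $t_0$.

Put $E:=2\|u\|_{L^\infty_TH^1}+1$, and let $\e=\e(E)$ be given by Proposition~\ref{prop:unique} with $s=1$. Let $u'(t):=\Phi_{t-t_0}u(t_0)$. On a small interval around $t_0$, both $u$ and $u'$ stay within $\e/4$ of $u(t_0)$ in $H^1$. We have $N\|P_Nf\|_{L^2}\le2\|f\|_{H^1}$ for all $f$, and $N\|P_Nu(t_0)\|_{L^2}\to0$. Thus both solutions satisfy \eqref{hyp} on this interval, for a large $N_*$. They therefore coincide near $t_0$, which contradicts $t_0\in S$.
\end{proof}

\appendix
\section{Products of eigenfunctions}\label{app}

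For four factors, Lemma~\ref{lem:sep} can be found in \cite[Lemma~2.6]{BGT05a} and \cite[Lemma~3.3]{H13}. We include a proof for any number of factors.

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Normalize $\|g_j\|_{L^2}=1$ and put $h:=1/K_1$. Choose $\psi\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$. Then
\[ g_1=\psi(h\sqrt{-\Delta})g_1,\qquad g_j=\chi\big(\tfrac12C_0h\sqrt{-\Delta}\big)g_j\quad(j\ge2). \]
We use the semiclassical functional calculus \cite[Proposition~2.1]{BGT04}. In each chart, and up to remainders of any order in $h$, these two operators are $h$-pseudodifferential operators. Their symbols are supported in $\{\frac14\le|\xi|_x\le4\}$ and $\{|\xi|_x\le4/C_0\}$ respectively, where $|\cdot|_x$ is the Riemannian norm.

A partition of unity reduces the integral to a finite sum of integrals $\int_{\R^d}\prod_j(\zeta_jg_j)\,dx$ in charts. Here the $\zeta_j$ are smooth cutoffs, and the volume density is absorbed in $\zeta_1$. Hence there is $c=c(M)>0$ such that, up to errors which are $O(h^\infty)$ in every Sobolev norm,
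\begin{itemize}
\item $\zeta_1g_1$ has Fourier support in $\{|\xi|\ge c/h\}$;
\item $\zeta_jg_j$ has Fourier support in $\{|\xi|\le1/(cC_0h)\}$ for $j\ge2$.
\end{itemize}
If $C_0>p/c^2$, the integral of the product of the main parts vanishes. Every factor is $O(h^{-d/2})$ in $L^2\cap L^\infty$, so the terms containing an error are $O(h^\infty)$.
\end{proof}

\end{document}
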